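\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\injcx}{inj\,cx}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tcurv}{tcurv}
\DeclareMathOperator{\tcx}{tcx}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\type}{type}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\be}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
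\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Complexity and curvature without the annihilation condition]{Complexity and curvature of pairs of modules without the annihilation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey, Ghosh and Saha bounded the complexity and curvature of a module $X$ in terms of those of a pair $(X,M)$, where $M$ is CM (Cohen-Macaulay), assuming that one power of the maximal ideal annihilates all high Tor or Ext modules of the pair. We study how far this condition can be relaxed. We prove that annihilation by an ideal of dimension at most one suffices, that the curvature bounds need no condition for graded modules, and that all the bounds hold unconditionally when Koszul homology replaces the number of generators. In general, however, the condition cannot be removed. Over two-dimensional CM local rings, we construct maximal CM modules $X$ and $M$, with $M$ arbitrarily close to being Ulrich, such that the Betti numbers of $X$ double at each step, while the Ext modules have boundedly many generators, or the Tor modules linearly many. Thus each of the bounds holds for all pairs precisely in dimensions at most one. The examples come from a realization theorem for recursively defined complexes. They also answer negatively all three parts of a question of Dey, Ghosh and Samanta on Burch modules.
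\end{abstract}
\maketitle

\section{Introduction}

Complexity and curvature record the polynomial and the exponential rate of growth of a sequence. For Betti and Bass numbers they are due to Avramov; see \cite{Avr96,Avr98}. Applied to the numbers of generators of Ext and Tor modules, they give invariants of pairs of modules, studied by Avramov-Buchweitz \cite{AB00}, Dao \cite{Dao}, Dao-Veliche \cite{DV09} and Dey-Ghosh-Saha \cite{DGS}. The main theorem of \cite{DGS} bounds the invariants of one module by those of a pair, under an annihilation condition on Ext or Tor. In this article we weaken that condition, and we show that it cannot be dropped.

\begin{setup}\label{setup}
Unless stated otherwise, $(R,\fm,k)$ is a commutative Noetherian local ring, and $X$ and $M$ are nonzero finitely generated $R$-modules, with $M$ CM (Cohen-Macaulay). We write $\mu$, $\lambda$ and $e$ for the minimal number of generators, the length and the multiplicity. We treat the following three cases together.
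\[
\begin{array}{c|ccc}
\text{Case} & T_n & b_n & g(M)\\ \hline
(1) & \Tor_n^R(X,M) & \beta_n^R(X) & \mu(M)\\
(2) & \Ext^n_R(X,M) & \beta_n^R(X) & \type(M)\\
(3) & \Ext^n_R(M,X) & \mu^n_R(X) & \mu(M)
\end{array}
\]
\end{setup}

For non-negative integers $s_n$, set $\curv\{s_n\}=\limsup\sqrt[n]{s_n}$, and let $\cx\{s_n\}$ be the infimum of the integers $c\ge0$ with $s_n=O(n^{c-1})$. The sequence $\{b_n\}$ gives the (injective) complexity and curvature of $X$. The sequence $\{\mu(T_n)\}$ gives those of the pair, written $\tcx_R$ and $\tcurv_R$ for Tor, and $\cx_R$ and $\curv_R$ for Ext. Consider the following statements about a sequence $\{s_n\}$.
\begin{enumerate}[\rm(i)]
\item $\curv\{b_n\}\le\max\left\{\frac{e(M)}{g(M)}-1,\ \curv\{s_n\}\right\}$.
\item If $e(M)\le2g(M)$, then $\cx\{b_n\}\le1+\cx\{s_n\}$.
\item If $e(M)<2g(M)$, then $\cx\{b_n\}\le\cx\{s_n\}$ and $\curv\{b_n\}\le\curv\{s_n\}$.
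\end{enumerate}
By \cite[Thm.~A]{DGS}, these hold for $s_n=\mu(T_n)$ if $\fm^hT_n=0$ for a fixed $h$ and all $n\gg0$, and if, in Case (3), $R$ or $X$ is CM. Later work treats the vanishing of $T_n$ \cite{DGS2}, the case $X=k$ \cite{Pu26}, and Burch modules under similar annihilation conditions \cite{DGSa}.

Our first result strengthens \cite[Thm.~A]{DGS}. Neither $R$ nor $X$ is assumed to be CM.

\begin{maintheorem}[See Theorems~\ref{thm:local} and \ref{thm:graded}]\label{thm-A}
In each of the three cases, the following hold.
\begin{enumerate}[\rm(a)]
\item Statements {\rm(i)--(iii)} always hold when $s_n$ is the total length of the Koszul homology of $T_n$ on generators of $\fm$.
\item They hold for $s_n=\mu(T_n)$ if some ideal $\fa$ with $\dim(R/\fa)\le1$ annihilates $T_n$ for all $n\gg0$.
\item Let $R$ be a positively graded algebra over a field, let $X$ and $M$ be graded, and set $d=\max\{\dim M,1\}$. Then {\rm(i)--(iii)} hold for $s_n=n^{d-1}\mu(T_n)$. In particular, the curvature bounds hold for $s_n=\mu(T_n)$. If $R$ is Koszul, so do the complexity bounds.
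\end{enumerate}
\end{maintheorem}

This suggests that (i)--(iii) might hold for $s_n=\mu(T_n)$ with no condition at all. Our main result disproves each of these statements. It shows that the bound $\dim(R/\fa)\le1$ in (b) is optimal, and that the grading in (c) is needed.

\begin{maintheorem}[See Theorem~\ref{thm:counter}]\label{thm-B}
Let $\varepsilon>0$ and $d\ge2$. In each of the three cases, there exist a complete CM local ring $R$ of dimension $d$ and maximal CM modules $X$ and $M$ such that
\[
e(M)<(1+\varepsilon)g(M),\qquad \curv\{b_n\}=2,\qquad \mu(T_n)=O(n).
\]
In Cases {\rm(2)} and {\rm(3)}, the sequence $\{\mu(T_n)\}$ is bounded. Hence every inequality in {\rm(i)--(iii)} fails for $s_n=\mu(T_n)$.
\end{maintheorem}

Dey-Ghosh-Samanta \cite[Ques.~1.3]{DGSa} asked whether $\cx\{b_n\}\le\cx\{\mu(T_n)\}$ holds in each of the three cases when $M$ is a Burch module instead of a CM module. A small change in our examples gives a negative answer in all three (Corollary~\ref{cor:burch}).

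Theorem~\ref{thm-B} exploits the fact that, in dimension two, a cyclic module such as $k[[x,y]]/(x,y)^{2^n}$ can have exponentially many relations. The difficulty is to make such modules account for all the growth in the Tor or Ext of one fixed pair. We first write down a suitable complex over a small ring, without asking it to be exact. We then prove that any complex defined by a block recursion of this kind is, up to taking copies, a base change of a minimal free resolution over a commutative local ring (Theorem~\ref{thm:real}).

Resolutions whose matrices vary with the homological degree go back to Gasharov-Peeva \cite{GP90} and Jorgensen-\c{S}ega \cite{JS04}. Our proof borrows block recursions from the theory of self-similar groups \cite{Nek}, and generic matrices and traceless tensors from invariant theory \cite{Pro,Wey,Koi}.

The article is arranged as follows. Section~\ref{sec:koszul} compares Koszul homology with numbers of generators, and Section~\ref{sec:positive} proves Theorem~\ref{thm-A}. Section~\ref{sec:real} establishes the realization theorem. Section~\ref{sec:examples} proves Theorem~\ref{thm-B}, and Section~\ref{sec:burch} deals with Burch modules.

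\section{Koszul homology and numbers of generators}\label{sec:koszul}

In this section, we collect the estimates that replace the annihilation condition. Let $K$ be the Koszul complex on generators $z_1,\dots,z_p$ of $\fm$. For a complex $C$ with finitely generated homology modules, set
\[
\kappa_n(C)=\lambda\big(H_n(K\otimes_RC)\big).
\]

\begin{lemma}\label{lem:kappa}
The following hold.
\begin{enumerate}[\rm(1)]
\item $\kappa_n(C)\le\sum_{i=0}^p\lambda\big(H_i(K\otimes_RH_{n-i}(C))\big)$.
\item $\kappa_n(K(z)\otimes_RC)=\kappa_n(C)+\kappa_{n-1}(C)$ for every $z\in\fm$.
\item If $\fm^hC=0$, then $\lambda(H_n(C))\le h^p\kappa_n(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectral sequence of $K\otimes_RC$ gives (1). Part (2) holds because $z$ annihilates $H(K\otimes_RC)$. For (3), set $H=H_n(C)$. Filtering $H$ by powers of $z_1$ gives
\[
\lambda(H)\le h\,\lambda(H/z_1H)\le h\,\lambda\big(H_n(K(z_1)\otimes_RC)\big).
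\]
As $\fm^h$ annihilates $K(z_1)\otimes_RC$, we may repeat this with $z_2,\dots,z_p$.
\end{proof}

\begin{lemma}\label{lem:dim1}
Let $\dim(R/\fa)\le1$, and suppose that $\fa H_i(C)=0$ for $n-p-1\le i\le n$. Then $\kappa_n(C)\le c\sum_{i=n-p-1}^n\mu(H_i(C))$, where $c$ is independent of $C$ and $n$.
\end{lemma}

\begin{proof}
Choose $z\in\fm$ with $c_0=\lambda(R/(\fa,z))<\infty$. For a finitely generated $R/\fa$-module $T$, the Koszul Euler characteristic on $z$ is non-negative \cite[4.7.6]{BH98}. So $\lambda(0:_Tz)\le\lambda(T/zT)\le c_0\mu(T)$. For $n-p\le i\le n$, this yields
\[
\lambda\big(H_i(K(z)\otimes_RC)\big)\le c_0\big(\mu(H_i(C))+\mu(H_{i-1}(C))\big).
\]
Now use Lemma~\ref{lem:kappa}.(2), and apply Lemma~\ref{lem:kappa}.(1) to $K(z)\otimes_RC$.
\end{proof}

By a positively graded algebra we mean a Noetherian ring $R=\bigoplus_{j\ge0}R_j$ with $R_0=k$ a field. In that setting $\fm=R_{>0}$, the $z_i$ are homogeneous, and all invariants are those of the localization at $\fm$.

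\begin{lemma}\label{lem:graded}
Let $R$ be positively graded, and let $\fa$ be a homogeneous ideal with $\dim(R/\fa)\le d$, where $d\ge1$. Let $C$ be a graded complex with $\fa H(C)=0$. Suppose that $H_i(C)$ lives in degrees $\ge j$ for $n-p-1\le i\le n$, and that $H_n(K\otimes_RC)$ lives in degrees $\le j+w$, where $w\ge1$. Then
\[
\kappa_n(C)\le c\,w^{d-1}\sum_{i=n-p-1}^n\mu(H_i(C)),
\]
where $c$ is independent of $C$, $n$, $j$ and $w$.
\end{lemma}

\begin{proof}
Choose $z\in R_\delta$, with $\delta>0$, such that $\dim R/(\fa,z)\le d-1$. For $T=H_i(C)$ with $i$ in the stated range,
\[
\dim_k(T/zT)_{\le j+w+\delta}\le\mu(T)\dim_k(R/(\fa,z))_{\le w+\delta}\le c_0w^{d-1}\mu(T).
\]
The kernel of $z\colon T_{\le j+w}\to T_{\le j+w+\delta}$ is no larger than its cokernel. So the same bound holds for $\dim_k(0:_Tz)_{\le j+w}$. We conclude as in Lemma~\ref{lem:dim1}, counting only internal degrees $\le j+w$.
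\end{proof}

\section{On complexity and curvature under weaker conditions}\label{sec:positive}

Here we prove Theorem~\ref{thm-A}. Let $F^X$ and $F^M$ be minimal free resolutions. In the three cases of Setup~\ref{setup}, let $C$ be
\[
F^X\otimes_RM,\qquad\Hom_R(F^X,M),\qquad\Hom_R(F^M,X),
\]
respectively. Set $\kappa_n=\kappa_n(C)$ in Case (1), and $\kappa_n=\kappa_{-n}(C)$ otherwise. The length count below is that of \cite[Lem.~5.1]{DGS}, carried out without Matlis duality.

\begin{proposition}\label{prop:kappa}
Statements {\rm(i)--(iii)} hold for $s_n=\kappa_n$.
\end{proposition}

\begin{proof}
The extension $R\to R[t]_{\fm[t]}$ preserves all the numbers involved, so we may assume that $k$ is infinite. Write $e=e(M)$ and $g=g(M)$. By \cite[4.6.10]{BH98}, there is a maximal $M$-regular sequence $\mathbf x$ such that $L=M/\mathbf xM$ has length $e$. Note that $g(L)=g$. In the respective cases, we have exact sequences
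\begin{gather*}
\Tor_{n+1}^R(X,L)\to\Tor_{n+1}^R(X,k^g)\to\Tor_n^R(X,\fm L),\\
\Ext^n_R(X,L/\Soc L)\to\Ext_R^{n+1}(X,k^g)\to\Ext_R^{n+1}(X,L),\\
\Ext^n_R(\fm L,X)\to\Ext_R^{n+1}(k^g,X)\to\Ext_R^{n+1}(L,X).
\end{gather*}
Let $l_n$ be the length of the module obtained from $T_n$ by replacing $M$ with $L$. A composition series of $\fm L$ or of $L/\Soc L$ now gives $gb_{n+1}\le(e-g)b_n+l_{n+1}$. With $a=e/g-1$, it follows that
\[
b_n\le a^nb_0+\sum_{i=1}^na^{n-i}l_i.
\]
This proves (i) and (ii) for $s_n=l_n$. Suppose that $a<1$. If $l_n=0$ for $n\gg0$, then the integers $b_n$ tend to zero. Otherwise, we use $b_n\le b_0+(1-a)^{-1}\max_{i\le n}l_i$. In both situations (iii) follows for $s_n=l_n$.

It remains to compare $l_n$ with $\kappa_n$. Let $C'$ be $F^X\otimes_RL$, $\Hom_R(F^X,L)$ or $\Hom_R(L,I)$, respectively, where $I$ is an injective resolution of $X$. Then $\fm^eC'=0$. Moreover, $C'$ is quasi-isomorphic to a shift of $K(\mathbf x)\otimes_RC$. By Lemma~\ref{lem:kappa}.(2) and (3), there is a constant $c$ with $l_n\le c\sum_{|i-n|\le c}\kappa_i$. Summing over a window of fixed width changes neither complexity nor curvature.
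\end{proof}

\begin{theorem}\label{thm:local}
Statements {\rm(i)--(iii)} hold for $s_n=\sum_i\lambda(H_i(K\otimes_RT_n))$. If $\dim(R/\fa)\le1$ and $\fa T_n=0$ for $n\gg0$, then they hold for $s_n=\mu(T_n)$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:kappa} with Lemmas~\ref{lem:kappa}.(1) and \ref{lem:dim1}, respectively.
\end{proof}

\begin{corollary}
Statements {\rm(i)--(iii)} hold for $s_n=\mu(T_n)$ if $\dim M\le1$, or if $\dim X\le1$, or if $R_{\mathfrak p}$ is regular for every prime $\mathfrak p$ with $\dim(R/\mathfrak p)\ge2$.
\end{corollary}

\begin{proof}
In the first two situations, take $\fa=\ann M$ or $\fa=\ann X$. In the third, let $Y$ be the $(\dim R)$th syzygy of $X$ in Cases (1) and (2), and of $M$ in Case (3). The ideal $\fa=\ann\Ext^1_R(Y,\Omega Y)$ defines the non-free locus of $Y$, so $\dim(R/\fa)\le1$. Multiplication on $Y$ by an element of $\fa$ factors through a free module. Thus $\fa T_n=0$ for $n>\dim R$.
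\end{proof}

\begin{theorem}\label{thm:graded}
Let $R$ be positively graded, let $X$ and $M$ be graded, and set $d=\max\{\dim M,1\}$. Then {\rm(i)--(iii)} hold for $s_n=n^{d-1}\mu(T_n)$. If $R$ is Koszul, then they hold for $s_n=\mu(T_n)$.
\end{theorem}

\begin{proof}
Let $F$ be the minimal graded resolution occurring in $C$, and let $N$ be the other module. The generators of $F_n$ have degrees in $[-c,c(n+1)]$ for some $c$. Indeed, present $R$ as a quotient of a weighted polynomial ring. The graded form of Serre's inequality \cite[3.3.2]{Avr98} bounds the bigraded Poincar\'e series of $F$ coefficientwise by $f/(1-th)$, where $f$ and $h$ are Laurent polynomials and $t$ records homological degree. If $R$ is Koszul, the degrees lie in $[n-c,n+c]$, since finitely generated graded modules have finite regularity \cite{AE92}.

The homology of $K\otimes_RN$ has finite length. Hence $K\otimes_RN$ is quasi-isomorphic to the finite-dimensional complex obtained by factoring out all sufficiently high internal degrees. Therefore Lemma~\ref{lem:graded} applies to $\kappa_n$ with $\fa=\ann M$ and $w=O(n)$, and with $w$ bounded if $R$ is Koszul. Now use Proposition~\ref{prop:kappa}.
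\end{proof}

As a consequence, the sufficient conditions for complete intersections in \cite[Thm.~B]{DGS} need no annihilation condition for graded modules.

\begin{corollary}
Let $R$ be positively graded, and let $M$ and $N$ be nonzero graded CM modules with $e(M)\le2\mu(M)$. Then $R$ is a complete intersection under either of the following conditions.
\begin{enumerate}[\rm(1)]
\item $e(N)\le2\mu(N)$ and $\tcurv_R(M,N)\le1$.
\item $e(N)\le2\type(N)$ and $\curv_R(M,N)\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (i) for the pair $(M,N)$ gives $\curv_R(M)\le1$. Then (i) for $(k,M)$ gives $\curv_R(k)\le1$, which characterizes complete intersections \cite[Thm.~3]{Avr96}.
\end{proof}

\section{On realization of recursive complexes}\label{sec:real}

In this section, we build rings over which a prescribed complex lifts to a resolution. From now on, $k$ is a field of characteristic zero, $A=k[[x,y]]$ and $\fn=(x,y)$. Unadorned tensor products are over $A$, and $(-)^*=\Hom_A(-,A)$. Let $\mathcal C$ be the ring of sequences $\big(f(x^{2^n},y^{2^n})\big)_{n\ge0}$ with $f\in A[\xi,\eta]$. It is stable under the shift $n\mapsto n+1$.

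\begin{definition}
Let $a=(a_n)_{n\ge0}$ be a sequence of $r2^n\times r'2^n$ matrices over $A$. Cutting each $a_{n+1}$ into four blocks of the size of $a_n$ gives four new sequences, the \emph{quarters} of $a$. We call $a$ \emph{recursive} if it lies in a finitely generated $\mathcal C$-module of such sequences that is closed under taking quarters.
\end{definition}

\begin{remark}\label{rmk:rec}
Closure under quarters may be checked on generators. By block multiplication, recursive sequences are closed under $\mathcal C$-linear combinations, products, transposes, the shift $n\mapsto n+1$, and multiplication by $(-1)^n$. If the quarters of $a$ are $\mathcal C$-linear combinations of $a$ and of recursive sequences, then $a$ is recursive.

Let $t_0,t_1\colon A^{r2^{n+1}}\to A^{r2^n}$ be the projections onto the first and the second half of the coordinates. Their quarters are $t_0$, $t_1$ or $0$, so they are recursive.
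\end{remark}

\begin{theorem}\label{thm:real}
Let $B=A\oplus B_1\oplus B_2$ be a commutative graded $A$-algebra, finite free over $A$. Set $F_n=A^{r2^n}$. Let $a_i$ be finitely many recursive sequences of maps $F_{n+1}\to F_n$, and let $u_i\in B_1$. Suppose that $\partial_n=\sum_ia_{i,n}\otimes u_i$ satisfies $\partial_n\partial_{n+1}=0$ for all $n\ge0$. Then there exist
\begin{enumerate}[\rm(1)]
\item a commutative graded $A$-algebra $R=A\oplus R_1\oplus R_2\oplus R_3$, finite free over $A$,
\item a graded $A$-algebra map $R\to B$ sending $R_1$ into $\sum_iAu_i$, and
\item an integer $m\ge1$ and an $R$-module $X$, finite free over $A$,
\end{enumerate}
such that, in suitable bases, the differentials of the minimal $R$-free resolution of $X$ map to $\partial_n^{\oplus m}$. In particular, $\beta_n^R(X)=mr2^n$.
\end{theorem}

We first solve the problem over a noncommutative algebra. We then pass to generic matrices, which preserves exactness except in the top internal degree. Finally, we repair that degree.

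\begin{definition}
Let $\Lambda=A\oplus\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$ be an associative graded $A$-algebra, finite free over $A$. Let $\delta_n\in\Hom_A(F_{n+1},F_n)\otimes\Lambda_1$ satisfy $\delta_n\delta_{n+1}=0$. A graded left $\Lambda$-module $P=P_0\oplus\dots\oplus P_3$, finite free over $A$, is \emph{admissible} if there are $A$-direct summands $Q_j\subseteq P_j$, with $Q_0=P_0$, such that $\delta_n$ induces bijections
\[
F_{n+1}\otimes Q_{j-1}\longrightarrow F_n\otimes(P_j/Q_j)\qquad(n\ge0,\ 1\le j\le3).
\]
\end{definition}

\begin{remark}\label{rmk:adm}
Suppose that $P$ is admissible with $Q_3=0$, and set $Q=\bigoplus_jQ_j$. Then $\delta_n$ is injective on $F_{n+1}\otimes Q$, and
\[
F_n\otimes P=(F_n\otimes Q)\oplus\delta_n(F_{n+1}\otimes Q).
\]
So $F\otimes P$ is exact in positive degrees, and $H_0(F\otimes P)\cong F_0\otimes Q$ over $A$.
\end{remark}

\begin{proposition}\label{prop:nc}
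Under the hypotheses of Theorem~\ref{thm:real}, there is a pair $(\Lambda,\delta)$ such that the left module $\Lambda$ is admissible. Moreover, there is a graded $A$-algebra map $\varphi\colon\Lambda\to B$ with $\varphi(\Lambda_1)\subseteq\sum_iAu_i$ that carries $\delta$ to $\partial$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a finite presentation of the recursion.} Define sequences $z_i$ of endomorphisms of $F_n$ by $z_{i,0}=0$ and $z_{i,n+1}=\binom{a_{i,n}}{0}$. They are recursive by Remark~\ref{rmk:rec}. Extend them to a finite list $z_1,\dots,z_s$ whose $\mathcal C$-span is closed under quarters. Let $\Gamma=A\langle\xi,\eta,z_1,\dots,z_s\rangle$ be the free algebra. It acts on $F_n$ by
\[
\rho_n(\xi)=x^{2^n},\qquad\rho_n(\eta)=y^{2^n},\qquad\rho_n(z_i)=z_{i,n}.
\]
The recursion gives an $A$-algebra map $\sigma\colon\Gamma\to\Mat_2(\Gamma)$ with $\rho_{n+1}=\Mat_2(\rho_n)\circ\sigma$. Here $\sigma(\xi)=\diag(\xi^2,\xi^2)$, $\sigma(\eta)=\diag(\eta^2,\eta^2)$, and the entries of $\sigma(z_i)$ have the form $\sum_jf_j(\xi,\eta)z_j$.

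Call an element of $\Gamma$ quadratic if each of its words contains exactly two occurrences of letters $z_j$. Let $I$ be the ideal generated by the commutators of $\xi$ and $\eta$ with all letters, and by the quadratic elements killed by every $\rho_n$. Modulo those commutators, the quadratic elements form a finitely generated $A[\xi,\eta]$-module. So $I$ has a finite generating set $\mathcal R$. The entries of the image under $\sigma$ of a quadratic element are quadratic, whence $\sigma(I)\subseteq\Mat_2(I)$.

Let $W=\Gamma t_0\oplus\Gamma t_1$ be the free left module on two symbols. Make it a bimodule by $t_\alpha g=\sum_\gamma\sigma(g)_{\alpha\gamma}t_\gamma$. Each $w\in W$ defines maps $w_n\colon F_{n+1}\to F_n$, compatibly with both actions. For a monomial $w=gt_\alpha$, let $|w|=|g|$ be the length of the word $g$. The element $w^i=t_0z_i$ acts as $a_i$.

For $\phi$ in a basis of $B_2^*$, set $z_\phi=\sum_{i,j}\phi(u_iu_j)z_iw^j\in W$. It acts as zero because $\partial_n\partial_{n+1}=0$. Its two coefficients are quadratic, so $z_\phi\in IW$. Also $t_\alpha\varrho\in IW$ for $\varrho\in\mathcal R$.

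\textbf{Step 2: degrees one and two.} Let $c\ge1$ bound the lengths of the words occurring in $\mathcal R$ and in $\sigma(z)$, for all letters $z$ of $\Gamma$. For $\ell\ge c^2$, let $V_1\subseteq W$ be spanned by the monomials with $|w|\le\ell$. Let $V_2$ be the free $A$-module on the following symbols, and define $d\colon V_2\to V_1\otimes V_1$ as shown:
\begin{align*}
d[\alpha,g,w]&=t_\alpha g\otimes w-t_\alpha\otimes gw &&(1\le|g|\le c,\ |g|+|w|\le\ell),\\
d\langle\alpha,g,\varrho,w\rangle&=t_\alpha\otimes g\varrho w &&(\varrho\in\mathcal R,\ |g|+c+|w|\le\ell).
\end{align*}
Here $\alpha\in\{0,1\}$, $g$ is a word and $w$ is a monomial. We set $[\alpha,1,w]=0$, and extend the square bracket bilinearly in $g$ and $w$.

Fix $\ell$ so large that $d(V_2)$ contains the finitely many elements $t_\beta\otimes t_\alpha\varrho$ and $t_0\otimes z_\phi$. Then
\begin{equation}\label{eq:phi}
\sum_{i,j}\phi(u_iu_j)\,w^i\otimes w^j=t_0\otimes z_\phi+\sum_{i,j}\phi(u_iu_j)\,d[0,z_i,w^j]\in d(V_2).
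\end{equation}

\textbf{Step 3: degree three.} Call $[\alpha,g,w]$ \emph{basic} if $|g|=1$. Let $\mathcal Z$ be the set of all other symbols. Order $\mathcal Z$ so that square brackets precede angle brackets, and symbols of one kind are ordered by increasing $|g|$. Let $V_3$ be free on $\{0,1\}\times\mathcal Z$. Define $d'\colon V_3\to V_1\otimes V_2$ by $d'(\beta,\chi)=t_\beta\otimes\chi+\Delta$, where $z$ denotes a letter and
\[
\Delta=\begin{cases}
-t_\beta\otimes[\alpha,z,gw]-\sum_\gamma t_\beta\sigma(z)_{\alpha\gamma}\otimes[\gamma,g,w]&\text{if }\chi=[\alpha,zg,w],\\
t_\beta\otimes[\alpha,z,g\varrho w]-\sum_\gamma t_\beta\sigma(z)_{\alpha\gamma}\otimes\langle\gamma,g,\varrho,w\rangle&\text{if }\chi=\langle\alpha,zg,\varrho,w\rangle,\\
t_\beta\otimes[\alpha,\varrho,w]&\text{if }\chi=\langle\alpha,1,\varrho,w\rangle.
\end{cases}
\]
Every symbol in $\Delta$ is basic or precedes $\chi$. For $|g|<c$, set
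\[
\Theta(g)=t_\beta\otimes t_\alpha zg-\sum_\gamma t_\beta\sigma(z)_{\alpha\gamma}\otimes t_\gamma g=-\sum_\gamma d[\beta,\sigma(z)_{\alpha\gamma},t_\gamma g].
\]
The brackets on the right are defined because $c+c|g|\le\ell$. Expanding $(1\otimes d)d'(\beta,\chi)$ in the three cases gives, respectively,
\[
\Theta(g)\otimes w-\Theta(1)\otimes gw,\qquad\Theta(1)\otimes g\varrho w,\qquad t_\beta\otimes t_\alpha\varrho\otimes w.
\]
All three lie in $(d\otimes1)(V_2\otimes V_1)$. So there is a map $d''\colon V_3\to V_2\otimes V_1$ with $(d\otimes1)d''=(1\otimes d)d'$.

Set $\Lambda_j=V_j^*$. The duals of $d$, $d'$ and $d''$ define a product on $\Lambda$, which is associative by the last identity. Set $\delta_n=\sum_ww_n\otimes w^*$, summed over the monomial basis of $V_1$. Composing the two tensor factors of any element of $d(V_2)$ gives the zero map. Hence $\delta_n\delta_{n+1}=0$.

Define $\varphi(f)=\sum_if(w^i)u_i$ for $f\in\Lambda_1$. On $\Lambda_2$, let $\varphi$ be dual to a map $B_2^*\to V_2$ that sends each basis element $\phi$ to a preimage of \eqref{eq:phi}. Set $\varphi(\Lambda_3)=0$. Then $\varphi$ is an algebra map carrying $\delta$ to $\partial$.

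\textbf{Step 4: admissibility.} Let $Q_1$ be spanned by the $w^*$ with $|w|\ge1$, let $Q_2$ be spanned by the $\chi^*$ with $\chi\in\mathcal Z$, and let $Q_3=0$. For $j=1$, the map to be checked is the bijection $(t_0,t_1)\colon F_{n+1}\to F_n^2$.

For $j=2$, the image of $\sum_wp_w\otimes w^*$ has coordinate $t_\alpha zp_w-t_\alpha p_{zw}$ at the basic symbol $[\alpha,z,w]$, where $p_{t_0}=p_{t_1}=0$. For $j=3$, the image of $\sum_{\chi\in\mathcal Z}p_\chi\otimes\chi^*$ has coordinate at $(\beta,\chi)$ equal to $t_\beta p_\chi$ plus terms involving earlier symbols. Both maps are block triangular with diagonal blocks $\pm(t_0,t_1)$. So they are bijective.
\end{proof}

Let $U=\mathbb Q^m$. Let $H_{p,q}\subseteq U^{\otimes p}\otimes_{\mathbb Q}(U^\vee)^{\otimes q}$ be the space of traceless tensors, that is, those killed by every contraction of a factor $U$ with a dual factor $U^\vee$. For a partial matching $\pi$ between the two kinds of factors, let $\iota_\pi$ insert the identity tensor at each matched pair. The next lemma is classical; see \cite{Wey,Koi}. We include a proof for large $m$.

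\begin{lemma}\label{lem:traceless}
For $m\gg0$, the maps $\iota_\pi$ give an isomorphism
\[
\bigoplus_\pi H_{p-|\pi|,\,q-|\pi|}\cong U^{\otimes p}\otimes_{\mathbb Q}(U^\vee)^{\otimes q}.
\]
\end{lemma}

\begin{proof}
Insertions are adjoint to contractions for the standard inner product. Surjectivity follows by induction.

Let $h$ and $h'$ be traceless. Then $\|\iota_\pi h\|^2=m^{|\pi|}\|h\|^2$. To compute $\langle\iota_\pi h,\iota_{\pi'}h'\rangle$, superimpose the two matchings. The result is zero if a path joins two factors of $h$ or two factors of $h'$. Otherwise $|\pi|=|\pi'|$, and the result is $m^l\langle h,h''\rangle$, where $l$ is the number of closed loops and $h''$ arises from $h'$ by permuting factors. If $\pi\ne\pi'$, then $l<|\pi|$, and so
\[
|\langle\iota_\pi h,\iota_{\pi'}h'\rangle|\le m^{-1}\|\iota_\pi h\|\,\|\iota_{\pi'}h'\|.
\]
This gives injectivity once $m$ exceeds the number of partial matchings.
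\end{proof}

Fix $m\ge4$ for which Lemma~\ref{lem:traceless} holds whenever $p,q\le4$. Let $\widetilde S$ be the symmetric algebra of $\Lambda_+\otimes_{\mathbb Q}U^\vee\otimes_{\mathbb Q}U$ over $A$. Its generators are written $f_{pq}$, for $f\in\Lambda_+$ and $1\le p,q\le m$, with $\deg f_{pq}=\deg f$. Let $S$ be its quotient by all elements of degree at least $4$ and by the relations
\begin{equation}\label{eq:generic}
\sum_lf_{pl}f'_{lq}=(ff')_{pq}\quad(f,f'\in\Lambda_+),\qquad\sum_pf_{pp}=0\quad(f\in\Lambda_{\ge2}).
\end{equation}
Then $f\mapsto(f_{pq})$ defines an algebra map $\Lambda\to\Mat_m(S)$.

\begin{proposition}\label{prop:generic}
The ring $S$ is finite free over $A$, and the left $\Lambda$-module $S^m$ is admissible.
\end{proposition}

\begin{proof}
We work in degrees at most $3$. The module $\widetilde S^m=U\otimes_{\mathbb Q}\widetilde S$ is the sum, over $j\le3$, of the coinvariants
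\[
\big(\Lambda_+^{\otimes j}\otimes_{\mathbb Q}U^{\otimes(j+1)}\otimes_{\mathbb Q}(U^\vee)^{\otimes j}\big)_{\Sigma_j}.
\]
Each of the $j$ letters from $\Lambda_+$ carries one factor $U^\vee$ and one factor $U$. One further factor $U$ is distinguished. A partial matching arranges the letters into a possibly empty chain attached to the distinguished factor, some cycles, and some number $i$ of other nonempty chains. It leaves $i+1$ factors $U$ and $i$ factors $U^\vee$ unmatched. The decomposition in Lemma~\ref{lem:traceless} respects permutations of the letters. Therefore, in degrees at most $3$,
\begin{equation}\label{eq:diagram}
\widetilde S^m\cong\mathsf T\otimes\Sym(\mathsf C)\otimes\bigoplus_i\big(\mathsf T_+^{\otimes i}\otimes_{\mathbb Q}H_{i+1,i}\big)_{\Sigma_i}.
\end{equation}
Here $\mathsf T$ is the tensor algebra of $\Lambda_+$, and $\mathsf C=\bigoplus_{j\ge1}(\Lambda_+^{\otimes j})_{\mathbb Z/j}$ is the module of cycles. The matrix $(f_{pq})$ acts by placing $f$ at the front of the distinguished chain, that is, by left multiplication on $\mathsf T$.

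Consider a multiple of the first relation in \eqref{eq:generic}. Treat $f\otimes f'-ff'$ as a single letter, and decompose the accompanying tensor by Lemma~\ref{lem:traceless}. This shows that such multiples span the same module as the arrangements in which one letter is replaced by $f\otimes f'-ff'$. Likewise, the multiples of the second relation span the arrangements containing a one-letter cycle of degree at least $2$.

So imposing \eqref{eq:generic} replaces $\mathsf T$, $\mathsf T_+$ and $\mathsf C$ in \eqref{eq:diagram} by $\Lambda$, $\Lambda_+$ and $\Lambda_1$, respectively. As left $\Lambda$-modules,
\[
S^m\cong(\Lambda\otimes Y)/(\Lambda\otimes Y)_{\ge4},\qquad Y=\Sym(\Lambda_1)\otimes\bigoplus_{i\le3}\big(\Lambda_+^{\otimes i}\otimes_{\mathbb Q}H_{i+1,i}\big)_{\Sigma_i}.
\]
In characteristic zero, coinvariants are direct summands, so $Y$ is free over $A$. Thus $S^m$ is a finite direct sum of shifts of $\Lambda$, truncated above degree $3$. Each of these is free over $A$, and is admissible with the shifted summands $Q_j$.
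\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $Q_j\subseteq S_j^m$ witness admissibility. We have $\rank Q_0=m$ and $m\rank S_j=2\rank Q_{j-1}+\rank Q_j$. So $m$ divides $\rank Q_3$. Adjoining to $S$ a new basis element of degree $3$ raises $\rank Q_3$ by $m$. We may therefore assume that $Q_3$ has a basis
\[
v^{\alpha,q,i}=(v^{\alpha,q,i}_p)_p\in S_3^m\qquad(\alpha\in\{0,1\},\ 1\le q\le m,\ 1\le i\le s')
\]
for some $s'$. Let $R=S\oplus\bigoplus_{i=1}^{s'}A\zeta_i$, with $\deg\zeta_i=2$. The elements $(w^*)_{pq}$ form a basis of $S_1$, so we may define
\[
(t_\alpha^*)_{pq}\,\zeta_i=v^{\alpha,q,i}_p,\qquad(w^*)_{pq}\,\zeta_i=0\quad(|w|\ge1).
\]
All products of degree at least $4$ are zero. This commutative product is associative, since a triple product of elements of positive degree that involves some $\zeta_i$ has degree at least $4$.

Let $\be_q$ denote the standard basis of $R^m$. For $f\in F_{n+1}$, we have
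\[
\delta_n(f\otimes\zeta_i\be_q)=t_0f\otimes v^{0,q,i}+t_1f\otimes v^{1,q,i}.
\]
So $\delta_n$ maps $F_{n+1}\otimes\bigoplus_{i,q}A\zeta_i\be_q$ bijectively onto $F_n\otimes Q_3$. Hence $R^m$ is admissible, with $Q_2$ enlarged by the $\zeta_i\be_q$ and with $Q_3$ replaced by $0$. By Remark~\ref{rmk:adm}, $G=F\otimes R^m$ is an $R$-free resolution of an $A$-free module $X$. It is minimal because its matrices have entries in $R_1$.

Let $Z$ be the permutation matrix of an $m$-cycle. The traces of $Z^2$ and $Z^3$ vanish. So $f_{pq}\mapsto(Z^{\deg f})_{pq}\,\varphi(f)$ respects \eqref{eq:generic}. Since $B_3=0$, it extends to an algebra map $R\to B$ that kills the adjoined elements. This map carries the differential of $G$ to $\partial_n\otimes Z$. Changing the basis of $G_n$ by $Z^n$ turns it into $\partial_n^{\oplus m}$.
\end{proof}

\section{On pairs of CM modules in dimension two}\label{sec:examples}

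In this section, we apply Theorem~\ref{thm:real} to two explicit complexes. Recall that, over $A$, the kernel of a map from a finite free module to a finitely generated torsion-free module is a second syzygy, and hence is free.

\begin{lemma}\label{lem:cone}
Let $f\colon L\to L'$ be a morphism of complexes of $A$-modules with homology in degrees $0$ and $1$. Suppose that $H_1(L)$ and $H_1(L')$ are free of rank at most $s$, and that $\ker H_0(f)$ and $\coker H_0(f)$ are generated by $s$ elements. Then each homology module of the cone of $f$ is generated by $2s$ elements.
\end{lemma}

\begin{proof}
Use the long exact sequence, noting that $\ker H_1(f)$ is free of rank at most $s$.
\end{proof}

\begin{setup}\label{setup:ex}
Fix $q\ge3$. Set
\[
B'=A[u_0,u_1]/(u_0,u_1)^2,\quad B''=A[v_1,\dots,v_q]/(v_1,\dots,v_q)^2,\quad B=B'\otimes B''.
\]
Let $M''$ be the $B''$-module with $A$-basis $p_0,\dots,p_q$ in which $v_ip_i=c_ip_0$, and $v_ip_j=0$ for $j\ne i$. Here $c_1=c_2=1$, and $c_i=x^2$ for $i\ge3$.

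Suppose that $h^0,h^1,D^1,\dots,D^q$ are sequences of maps $F_{n+1}\to F_n$ with $h^\alpha D^i=D^ih^\alpha$. Then
\begin{equation}\label{eq:partial}
\partial_n=\sum_\alpha h^\alpha_n\otimes u_\alpha+(-1)^n\sum_iD^i_n\otimes v_i
\end{equation}
satisfies $\partial_n\partial_{n+1}=0$. In our examples each $D^i$ is recursive, and each $h^\alpha$ is a combination of two recursive sequences with coefficients $x^2$ and $y^2$. Theorem~\ref{thm:real} then gives $R$, $X$ and $m$, and
\begin{equation}\label{eq:image}
R_+\text{ maps into the ideal }(x^2,y^2)(u_0,u_1)+(v_1,\dots,v_q)\text{ of }B.
\end{equation}
The ring $R$ is complete CM local of dimension two, with $\fm=\fn\oplus R_+$. An $R$-module $M$ that is finite free over $A$ is maximal CM. Since $R_+$ is nilpotent, $\fn R$ is a reduction of $\fm$, so $e(M)=\rank_AM$.
\end{setup}

Given $r$, write $\nu_n=r2^n$. Let $N_n$ be free with basis $\be_0,\dots,\be_{\nu_n-1}$, and let $N_n''$ be spanned by the last $q$ basis vectors. For $s\le r$, let $\pi^{(s)}$ be the projection that kills the last $s$ basis vectors. Set
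\[
\omega_l=y^2\be_l-x^2\be_{l+1},\qquad\phi_n\colon N_n\to A,\quad\phi_n(\be_l)=x^{2(\nu_n-1-l)}y^{2l}.
\]
The standard presentation of the ideal $(x^2,y^2)^a$ gives
\begin{equation}\label{eq:HB}
\ker(\phi_n)\cap\langle\be_0,\dots,\be_a\rangle=\langle\omega_0,\dots,\omega_{a-1}\rangle\qquad(0\le a<\nu_n).
\end{equation}

\begin{remark}\label{rmk:list}
The following sequences are recursive, by Remark~\ref{rmk:rec}.
\begin{enumerate}[\rm(1)]
\item The identity, and a fixed $r\times r$ matrix placed in a corner. Hence so is $\pi^{(s)}$.
\item The shift $\tau\colon\be_l\mapsto\be_{l+1}$, which kills $\be_{\nu_n-1}$. Its quarters are $\tau$, $\tau$, zero and a corner matrix.
\item The map $N_n\to N_{n+1}$, $\be_l\mapsto\be_{2l+\alpha}$. Its quarters are itself or zero.
\item The square matrix $\Phi_n$ with last row $\phi_n$ and all other rows zero. Its nonzero quarters are $x^{2\nu_n}\Phi_n$ and $y^{2\nu_n}\Phi_n$.
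\end{enumerate}
All maps in the next two examples are built from these and from $t_0,t_1$ by the operations of Remark~\ref{rmk:rec}.
\end{remark}

\begin{example}[Tor]\label{ex:tor}
Take $r=q+1$. Set $\theta=(y^2-x^2\tau)\pi^{(q+1)}$. Thus $\theta_j(\be_l)=\omega_l$ for $l<\nu_j-q-1$, and $\theta_j(\be_l)=0$ otherwise. In particular, $\theta_0=0$.

Identify $F_n=F_0\oplus N_0\oplus\dots\oplus N_{n-1}$, so that $F_{n+1}=F_n\oplus N_n$. Define $h^\alpha,E^i\colon F_{n+1}\to F_n$ to be zero on $F_0\oplus N_0$. For $f\in N_{j+1}$, set
\[
h^\alpha(f)=\theta_jt_\alpha f\in N_j,\qquad E^i(f)=\phi_{j+1}(\pi^{(q)}f)\,\be_{\nu_j-i}\in N_j''.
\]
Let $\Pi\colon F_{n+1}\to F_n$ be zero on $F_0\oplus N_n$, and $\pi^{(q)}$ on $N_j$ for $j<n$. Set $D^i=\Pi+E^i$.

If $a$ is recursive, so is the sequence $\hat a$ given by $\hat a_0=0$ and $\hat a_{n+1}=\diag(\hat a_n,a_n)$. The maps $h^\alpha$ and $E^i$ have this form, and $\Pi=\widehat{\pi^{(q)}}t_0$. So the recursiveness required in Setup~\ref{setup:ex} holds.

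By \eqref{eq:HB}, $E^ih^\alpha=0$. Since $h^\alpha$ kills each $N_j''$, also $h^\alpha E^i=0$. The maps $h^\alpha\Pi$ and $\Pi h^\alpha$ on $F_{n+2}$ both kill $F_0\oplus N_0\oplus N_{n+1}$, and both agree with $h^\alpha$ on the other summands. Thus Setup~\ref{setup:ex} applies.

Take $M=B'\otimes M''$. By \eqref{eq:image}, $\fm M\subseteq\fn M+B'\otimes p_0$. Hence
\[
e(M)=3(q+1),\qquad\mu(M)\ge3q.
\]
Let $L_n$ be the two-term complex $(h^0,h^1)\colon F_{n+1}\to F_n^2$. Apart from a bounded summand, the complex $F\otimes M$ is the direct sum over $n\ge0$ of the cones of
\[
f_n=(c_1D^1,\dots,c_qD^q)\colon L_{n+1}^q\longrightarrow L_n,
\]
placed in degrees $n,n+1,n+2$. We check Lemma~\ref{lem:cone} with $s=O(n)$.

Since $(t_0,t_1)$ is bijective, $H_0(L_n)=\overline F_n^{\,2}$, where $\overline F_n=F_n/\bigoplus_{j<n}\theta_j(N_j)$. By \eqref{eq:HB}, this module is torsion-free of rank $O(n)$. The matrix of $L_n$ is square, so $H_1(L_n)$ is free of the same rank. Next, $D^1\equiv\Pi$ modulo $\fn$, and $\Pi$ has corank $r+qn$. So $\coker H_0(f_n)$ needs at most $2(r+qn)$ generators.

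Finally, suppose that $\sum_ic_iD^i(g_i)=0$ with $g_i\in\overline F_{n+1}$. The coordinates along $\be_{\nu_j-i}\in N_j''$ show that $E^i(g_i)=0$ for every $i$. By \eqref{eq:HB}, each $g_i$ then lies in the free summand $F_0\oplus N_0\oplus N_1''\oplus\dots\oplus N_n''$. As $H_0(L_n)$ is torsion-free, $\ker H_0(f_n)$ is free of rank $O(n)$.

Since $\Tor^R_n(X,M)\cong H_n(F\otimes M)^m$, we obtain $\mu(\Tor_n^R(X,M))=O(n)$.
\end{example}

\begin{example}[Ext]\label{ex:ext}
Take $r=2q$. Define maps $h^\alpha,J^\beta\colon N_n\to N_{n+1}$, for $\alpha,\beta\in\{0,1\}$, to be zero on $N_n''$, and set
\[
h^\alpha(\be_l)=\omega_{2l+\alpha},\qquad J^\beta(\be_l)=\be_{l+\beta\nu_n}\qquad(l<\nu_n-q).
\]
Set $E^i(f)=\phi_n(\pi^{(2q-1)}f)\,\be_{\nu_{n+1}-i}\in N_{n+1}''$. Put
\[
D^1=J^0+E^1,\qquad D^2=J^1+E^2,\qquad D^i=E^i\quad(i\ge3).
\]
The images of $h^0$ and $h^1$ together span $\langle\omega_l:l<\nu_{n+1}-2q\rangle$. Hence $E^ih^\alpha=0$, and clearly $h^\alpha E^i=0$. Both $h^\alpha J^\beta$ and $J^\beta h^\alpha$ kill $N_n''$, and send every other $\be_l$ to $\omega_{2l+\alpha+\beta\nu_{n+1}}$. So Setup~\ref{setup:ex} applies to the transposed maps on $F_n=N_n^*$.

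Take $M=(B')^*\otimes M''$. By \eqref{eq:image}, the socle of $M/\fn M$ contains the image of $(B')^*\otimes\langle p_0,p_3,\dots,p_q\rangle$. Hence
\[
e(M)=3(q+1),\qquad\type(M)\ge3(q-1).
\]
Let $L_n$ be the two-term complex $(h^0,h^1)\colon N_n^2\to N_{n+1}$. Apart from a bounded summand, $\Hom_A(F,M)$ is the direct sum of the cones of
\[
f_n=(c_1D^1,\dots,c_qD^q)\colon L_n^q\longrightarrow L_{n+1},
\]
placed in cohomological degrees $n,n+1,n+2$.

By \eqref{eq:HB}, $H_0(L_n)\cong(x^2,y^2)^{\nu_{n+1}-2q}\oplus A^{2q-1}$. Each $E^i$ is injective on the first summand and zero on the second. As in Example~\ref{ex:tor}, $\ker H_0(f_n)$ lies in the sum of the free summands. So it is free of rank at most $q(2q-1)$. The module $H_1(L_n)$ is free of rank $2q$. Modulo $\fn$, the map $(D^1,D^2)$ equals $(J^0,J^1)$, which has corank $2q$. So $\coker H_0(f_n)$ needs at most $2q$ generators.

By Lemma~\ref{lem:cone}, the sequence $\{\mu(\Ext^n_R(X,M))\}$ is bounded.
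\end{example}

\begin{theorem}\label{thm:counter}
Let $\varepsilon>0$ and $d\ge2$. In each case of Setup~\ref{setup}, there exist a complete CM local ring of dimension $d$ with residue field $k$, and maximal CM modules $X$ and $M$, such that $e(M)<(1+\varepsilon)g(M)$ and $b_{n+1}=2b_n>0$ for $n\gg0$. Moreover, $\mu(T_n)=O(n)$ in Case {\rm(1)}, and $\mu(T_n)=O(1)$ in Cases {\rm(2)} and {\rm(3)}.
\end{theorem}

\begin{proof}
Adjoining power series variables to $R$, $X$ and $M$ shifts the Bass numbers and preserves the other invariants. So we may assume that $d=2$. Choose $q$ with $(q+1)/(q-1)<1+\varepsilon$. Examples~\ref{ex:tor} and \ref{ex:ext} settle Cases (1) and (2).

For Case (3), take $X$ and $M$ as in Example~\ref{ex:ext}. Since $X$ is free over $A$, adjunction gives
\begin{equation}\label{eq:dual}
\RHom_R(Y,X^*)\simeq\RHom_A(X\otimes^{\mathbf L}_RY,A)
\end{equation}
for every $R$-module $Y$. With $Y=k$, we get $\mu_R^{n+2}(X^*)=\beta_n^R(X)$. With $Y=M^*$, a second adjunction gives $\Ext^n_R(M^*,X^*)\cong\Ext^n_R(X,M)$. Also $e(M^*)=e(M)$ and $\mu(M^*)=\type(M)$. Thus $X^*$ and $M^*$ have the required properties.
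\end{proof}

\begin{remark}
The examples leave three narrower questions open. They do not decide whether the annihilation condition can be dropped when $e(M)=\mu(M)$, or when every $T_n$ has finite length. Nor do they decide whether the factor $n^{d-1}$ is needed in the complexity bounds of Theorem~\ref{thm:graded}.
\end{remark}

\section{An application to Burch modules}\label{sec:burch}

In this last section, we answer \cite[Ques.~1.3]{DGSa}. A module $Y$ is \emph{Burch} if it is a submodule of a finitely generated module $M$ with $\fm(Y:_M\fm)\ne\fm Y$.

\begin{corollary}\label{cor:burch}
For each of the following conditions, there exist a two-dimensional complete CM local ring $R$, a Burch module $Y$ and a maximal CM module $X$ satisfying it.
\begin{enumerate}[\rm(1)]
\item $\cx_R(X)=\infty$ and $\tcx_R(Y,X)\le2$.
\item $\cx_R(X)=\infty$ and $\cx_R(X,Y)\le1$.
\item $\injcx_R(X)=\infty$ and $\cx_R(Y,X)\le1$.
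\end{enumerate}
\end{corollary}

\begin{proof}
In the three cases, the proof of Theorem~\ref{thm:counter} uses the modules $B'\otimes M''$, $(B')^*\otimes M''$ and $B'\otimes(M'')^*$. Call the relevant module $M$. Let $\mathbf s$ be its basis vector $u_0\otimes p_q$, $1^*\otimes p_q$ or $u_0\otimes p_q^*$, respectively. Let $Y\subset M$ consist of the elements whose $\mathbf s$-coordinate lies in $\fn$.

By \eqref{eq:image}, and since $c_q=x^2$, the $\mathbf s$-coordinates of $R_+M$ lie in $\fn^2$. So $Y$ is a submodule containing $\fm M$, and $x\mathbf s\in\fm M\smallsetminus\fm Y$. Thus $Y$ is Burch. Replacing $M$ by $Y$ changes only the last summand $L$ in the source of $f_n$, say to $L^\circ$. Our bounds on $\coker H_0(f_n)$ used only $D^1$ and $D^2$, so they persist.

(1) and (2): Here $L^\circ\subseteq L$, and we have $H_1(L^\circ)=H_1(L)$ and $\fn H_0(L)\subseteq H_0(L^\circ)\subseteq H_0(L)$. So the new kernel on $H_0$ lies between $\fn Z$ and $Z$, where $Z=\ker H_0(f_n)$ is free. It needs at most $3\rank Z$ generators, and Lemma~\ref{lem:cone} applies.

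(3) Use the notation of Example~\ref{ex:ext}. By \eqref{eq:dual}, $L^\circ$ is the derived $A$-dual of the subcomplex $N_{n+1}^*\to\fn N_n^*\oplus N_n^*$ of $L^*$. The map $f_n$ factors through the induced map $L\to L^\circ$.

Resolve each copy of $\fn$ by $0\to A\to A^2$. This gives a presentation of $H_0(L^\circ)$ with new generators $\be_l'$ for $0\le l<\nu_n$. For $l<\nu_n-q$, the relation $\omega_{2l}$ is replaced by
\[
y\be_{2l}-x\be_l'\quad\text{and}\quad y\be'_l-x\be_{2l+1}.
\]
For the other $q$ values of $l$, the new relations are $x\be_l'$ and $y\be_l'$. Hence $H_0(L^\circ)\cong\mathfrak b\oplus A^{2q-1}\oplus k^q$, where $\mathfrak b$ is a monomial ideal containing $(x^2,y^2)^{\nu_{n+1}-2q}$. The module $H_1(L^\circ)$ is still free of rank $2q$.

The target $H_0(L_{n+1})$ is torsion-free, and $\mathfrak b$ is torsion-free of rank one. So the coordinate given by $c_qE^q$ is injective on $\mathfrak b$, and the other coordinates in $N''_{n+2}$ vanish on $\mathfrak b$. The new kernel on $H_0$ is therefore $\ker H_0(f_n)\oplus k^q$. Lemma~\ref{lem:cone} applies again.
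\end{proof}

\begin{thebibliography}{99}
\bibitem{Avr96} L.~L. Avramov, \emph{Modules with extremal resolutions}, Math. Res. Lett. \textbf{3} (1996), 319--328.
\bibitem{Avr98} L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.
\bibitem{AB00} L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.
\bibitem{AE92} L.~L. Avramov and D. Eisenbud, \emph{Regularity of modules over a Koszul algebra}, J. Algebra \textbf{153} (1992), 85--90.
\bibitem{BH98} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge Univ. Press, 1998.
\bibitem{Dao} H. Dao, \emph{Asymptotic behavior of Tor over complete intersections and applications}, arXiv:0710.5818.
\bibitem{DV09} H. Dao and O. Veliche, \emph{Comparing complexities of pairs of modules}, J. Algebra \textbf{322} (2009), 3047--3062.
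\bibitem{DGS} S. Dey, D. Ghosh and A. Saha, \emph{Complexity and curvature of (pairs of) Cohen-Macaulay modules, and their applications}, arXiv:2411.17622.
\bibitem{DGS2} S. Dey, D. Ghosh and A. Saha, \emph{Test properties of some Cohen-Macaulay modules and criteria for local rings via finite vanishing of Ext or Tor}, arXiv:2412.01636.
\bibitem{DGSa} S. Dey, D. Ghosh and M. Samanta, \emph{Complexity and curvature of pairs of Burch modules and ideals}, arXiv:2511.13258.
\bibitem{GP90} V.~N. Gasharov and I.~V. Peeva, \emph{Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. \textbf{320} (1990), 569--580.
\bibitem{JS04} D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math. \textbf{188} (2004), 470--490.
\bibitem{Koi} K. Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. \textbf{74} (1989), 57--86.
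\bibitem{Nek} V. Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.
\bibitem{Pro} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.
\bibitem{Pu26} T.~J. Puthenpurakal, \emph{Bounds on multiplicity of MCM modules having non-extremal growth of betti-numbers}, arXiv:2608.15593.
\bibitem{Wey} H. Weyl, \emph{The classical groups}, Princeton Univ. Press, 1939.
\end{thebibliography}

\end{document}
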